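\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\title[Elementary differential extensions]{Elementary differential extensions of cohomology theories and of algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

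\begin{document}

\begin{abstract}
Suppose that a cohomology theory is represented by smooth geometric cycles which can be added, and that its Chern character is represented by an additive closed form. We prove that cycles modulo Chern-Simons equivalence always give its Hopkins-Singer differential cohomology, on every manifold and without auxiliary differential forms. For number rings we then construct the elementary differential refinement of algebraic K-theory proposed by Tradler, Wilson and Zeinalian. Its cycles are the matrix valued functions that are locally an integral matrix times a unipotent triangular one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential cohomology class consists of a topological class, a closed form representing its Chern character, and secondary information relating the two. The first examples were the differential characters of Cheeger and Simons \cite{ChS}. Hopkins and Singer constructed such a refinement of every cohomology theory by a homotopy pullback \cite{HS}; see \cite{BS} for axioms and \cite{BNV} for a treatment by sheaves.

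One would like to describe these groups by geometric cycles alone. Simons and Sullivan did so for even K-theory, using connections up to Chern-Simons equivalence \cite{SS}. Tradler, Wilson and Zeinalian did so for odd K-theory, using smooth maps into the stable unitary group $U$ \cite{TWZ}; see also \cite{HMSV}, \cite{TWZ2}, \cite{Sc}. The central point in \cite{SS} and \cite{TWZ} is that every form is, modulo exact forms, a Chern-Simons form. It is proved there, as is its holomorphic analogue in \cite{PT}, by computing with particular bundles or maps.

In this paper we show that this phenomenon is general. Call a sheaf of cycles an \emph{additive model} of a cohomology theory if it represents the theory, has a sum, and carries an additive closed form representing the Chern character (Definition \ref{defn:model}). Our main result is that \emph{for every additive model and every manifold, the Chern-Simons equivalence classes of cycles are in natural bijection with Hopkins-Singer differential cohomology} (Theorem \ref{thm:main}). The rational homotopy groups of the theory are assumed to be finite dimensional. When the cycles form a sheaf of $E_\infty$-groups we recover the whole connective differential function spectrum, from the families of cycles with constant Chern form (Theorem \ref{thm:spectrum}).

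These results rest on a necessary and sufficient condition for every form to be a Chern-Simons form (Theorem \ref{thm:CSsurj}). Apart from a hypothesis in degree one, the condition is only that the components of the Chern form be linearly independent. The proof uses induction on degree and sums of cycles, as in \cite{SS} and \cite{TWZ}. In \cite[Lemma 5.5]{TWZ} the inverse function theorem is applied to cohomology classes. We apply it pointwise and with parameters, and this removes the need for any explicit cycle. The oscillation in Lemma \ref{lem:small} is the familiar device from Nash's embedding theorems. For other results on inducing closed forms by smooth maps, see \cite[\S 3.4]{Gr} and \cite{Da}.

The introduction of \cite{TWZ} proposes finding an elementary differential refinement of algebraic K-theory. For the ring of integers $\cO$ of a number field, Bunke and Gepner have since developed the Hopkins-Singer extension $\widehat{K\cO}{}^*$ by homotopy theoretic methods \cite{BG}, building on \cite{BL} and \cite{Lo}; see \cite{BT} for arithmetic schemes. They associate classes to flat bundles with metrics, but these classes do not generate the theory, as one sees on spheres. The extension in \cite{PPRS} is of a different kind, refining $K_0$ of an algebra by noncommutative forms.

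We prove that \emph{$\widehat{K\cO}{}^{-1}(M)$ is the group, under block sum, of Chern-Simons equivalence classes of maps $M\to GL(\cO\otimes\R)$ that are locally an integral matrix times a smooth unipotent matrix, triangular for some ordering of the basis} (Theorem \ref{thm:alg}). The Chern form of such a map is the imaginary part of the Chern-Simons form of \cite{TWZ} along its polar decomposition. These matrices make up a smooth version of Volodin's space \cite{Vo}, whose homotopy type is known from \cite{Su}. Related descriptions of the Borel regulator by transgression are due to Karoubi \cite{Ka} and Hamida \cite{Ha}, and on Volodin's space to Igusa \cite{Ig}.

In the appendix we treat $\widehat{K\cO}{}^0$. There the cycles are virtual flat bundles, and so are less explicit. We do not treat products, or arithmetic schemes of higher dimension.

\section{Chern forms and Chern-Simons forms}\label{sec:forms}

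Manifolds are smooth, second countable, finite dimensional and without boundary. They need not be compact. A \emph{smooth space} is a sheaf of spaces $X$ on the category of manifolds, that is, a presheaf satisfying homotopy descent for open covers. We call the points of $X(M)$ \emph{cycles}, and we do not distinguish cycles in the same component of $X(M)$. For Section \ref{sec:alg} the case of sheaves of sets is enough.

Let $\Delta^j=\{t\in\R^{j+1}\mid\sum t_i=1\}$, and put
\[
\cH X(M)=\big|X(\Delta^\bullet\times M)\big|,\qquad |X|=\cH X(pt).
\]
The space $|X|$ is defined for presheaves too, and is unchanged by sheafification \cite[\S 1]{BBP}. By \cite[Theorem 1.1]{BBP}, for every smooth space there is a natural weak equivalence
\begin{equation}\label{eq:BBP}
\cH X(M)\simeq Map(M,|X|).
\end{equation}

Fix finite dimensional real vector spaces $V_k$, $k\geq0$, and write
\[
\Om^j(M;V)=\bigoplus_{k}\Om^{k+j}(M;V_k),\qquad
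\cA(M)=\Om^{-1}(M;V)/d\Om^{-2}(M;V).
\]
Let $Z(M)\subset\Om^0(M;V)$ be the closed forms. A subscript $k$ denotes the component with values in $V_k$. So $\omega_k$ is a $k$-form if $\omega\in Z(M)$, and $\eta_k$ is a $(k-1)$-form if $\eta\in\cA(M)$. Integration over simplices is a quasi-isomorphism from the chain complex of $Z(\Delta^\bullet\times M)$ to
\begin{equation}\label{eq:dR}
\cdots\to\Om^{-2}(M;V)\to\Om^{-1}(M;V)\to Z(M),
\end{equation}
see \cite[Appendix D]{HS}. In particular $|Z|\simeq\prod_kK(V_k,k)$.

\begin{defn}
A \emph{Chern form} on $X$ is a map of sheaves $\omega:X\to Z$. A \emph{path} $x_t$ from $x_0$ to $x_1$ is a cycle on $\R\times M$ with these restrictions at $t=0$ and $t=1$. Its \emph{Chern-Simons form} is
\[
CS(x_t)=\int_{[0,1]}\omega(x_t)\in\cA(M).
\]
We write $x_0\sim x_1$, and say that $x_0$ and $x_1$ are \emph{Chern-Simons equivalent}, if they are joined by a path with $CS(x_t)=0$ in $\cA(M)$.
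\end{defn}

\begin{prop}\label{prop:CS}
The class $CS(x_t)$ is natural in $M$, vanishes for constant paths, and satisfies $dCS(x_t)=\omega(x_1)-\omega(x_0)$. It changes sign when a path is reversed, and is additive when paths are concatenated. In particular $\sim$ is an equivalence relation.
\end{prop}

\begin{proof}
To concatenate two paths, reparametrize them to be constant near the endpoints and glue by the sheaf property. The formulas follow from Stokes' theorem and change of variables.
\end{proof}

\begin{defn}\label{defn:additive}
The pair $(X,\omega)$ is \emph{additive} if we are given a map of sheaves $\oplus:X\times X\to X$ and a cycle $e\in X(pt)$ such that, for all $x,y\in X(M)$,
\[
\omega(x\oplus y)=\omega(x)+\omega(y),
\]
and there is a path from $x$ to $x\oplus e$. Here $e$ also denotes its pullback to $M$.
\end{defn}

We require neither associativity nor commutativity. Note that $CS(x_t\oplus y_t)=CS(x_t)+CS(y_t)$.

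The map $|\omega|$ induces \emph{period maps} $\pi_k(|X|,e)\to V_k$. By \eqref{eq:BBP}, an element of $\pi_k(|X|,e)$ with $k\geq1$ is represented by a cycle $x\in X(S^k)$, and its period is $\int_{S^k}\omega_k(x)$.

\begin{ex}\label{ex:U}
Let $X$ be the sheaf of smooth maps to $U$. Let $g\oplus h$ act by $g$ on the odd coordinates and by $h$ on the even ones. We always form block sums in this way, so that they do not depend on a choice of matrix size. With $V_k=\R$ for $k$ odd and $V_k=0$ for $k$ even, an additive Chern form is
\begin{equation}\label{eq:Ch}
Ch(g)=\sum_{k\geq0}c_k\Tr(g^{-1}dg)^{2k+1},\qquad c_k=\frac{(-1)^k}{(2\pi i)^{k+1}}\frac{k!}{(2k+1)!}.
\end{equation}
The relation $\sim$ is the one defined in \cite{TWZ}.
\end{ex}

\section{Every form is a Chern-Simons form}\label{sec:surj}

A \emph{natural semigroup} $S$ is a choice of nonempty subsets $S(M)\subset\cA(M)$, for all manifolds $M$, which is closed under addition and under pullback along smooth maps. We give a criterion for $S$ to be all of $\cA$, and then apply it to Chern-Simons forms.

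The first lemma concerns the summand $C^\infty(M;V_1)$ of $\cA(M)$. Since all $1$-forms on $\R$ are exact, $\cA(\R)=C^\infty(\R;V_1)$.

\begin{lem}\label{lem:functions}
Let $S$ be a natural semigroup. Suppose there are a basis $v_1,\dots,v_m$ of $V_1$ and elements $\xi^1,\dots,\xi^m\in S(\R)$ with $\xi^i(s+1)=\xi^i(s)+v_i$. Then $C^\infty(M;V_1)\subset S(M)$ for all $M$.
\end{lem}

\begin{proof}
If $V_1=0$, then $S(pt)=\{0\}$ and the claim follows by pullback. Otherwise identify $V_1$ with $\R^m$ by the given basis, and put $\Xi(s_1,\dots,s_m)=\sum_i\xi^i(s_i)$. Then $\Xi\circ f\in S(M)$ for every smooth $f:M\to\R^m$.

The map $\Xi-id$ is periodic, hence bounded, so $\Xi$ is surjective by Brouwer's fixed point theorem. Thus $S(M)$ contains the constants. By Sard's theorem and the inverse function theorem, $\Xi$ has a smooth section over some open ball, so $S(M)$ contains all functions with values in that ball. Adding a constant, we may assume that the ball is centered at $0$. A bounded function $f$ is the sum of $N$ copies of $f/N$, and therefore lies in $S(M)$. Finally, an arbitrary $f$ is the sum of $\Xi\circ f$ and a bounded function.
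\end{proof}

\begin{lem}\label{lem:small}
Let $M$ be an $n$-manifold, $W$ a finite dimensional normed space, $p\geq1$ and $\epsilon>0$. Every element of $\Om^p(M;W)$ is a sum of $2(n+1)\binom np$ forms $f\,dg_1\cdots dg_p$, where $f:M\to W$ and $g:M\to\R^p$ are smooth and satisfy $|f|<\epsilon$ and $|g|<\epsilon$.
\end{lem}

\begin{proof}
First consider $u\,dx_1\cdots dx_p$, where the $x_j$ are some of the coordinates of a chart and $u$ has compact support in the chart. Let $\chi$ have compact support in the chart and equal $1$ near the support of $u$. For $\delta,N>0$ put $g_j=\delta\chi x_j$ for $j\geq2$. Then
\[
u\,dx_1\cdots dx_p=\frac{u}{\delta^pN}\Big(\cos(Nx_1)\,d\big(\delta\chi\sin Nx_1\big)-\sin(Nx_1)\,d\big(\delta\chi\cos Nx_1\big)\Big)dg_2\cdots dg_p.
\]
Taking $\delta$ small, and then $N$ large, gives two terms of the required kind. All their functions are supported in the chart.

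Now choose a locally finite cover of $M$ by relatively compact charts which is a union of $n+1$ families, each consisting of pairwise disjoint charts. For instance, take a fine triangulation and let the $j$-th family be the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. Decompose the given form by a partition of unity. Terms from different charts of one family can be merged into a single term, by adding their functions $f$ and adding their maps $g$.
\end{proof}

\begin{prop}\label{prop:semigroup}
Let $S$ be a natural semigroup with $C^\infty(M;V_1)\subset S(M)$ for all $M$. Suppose that for each $k\geq2$ the values of the forms $d\xi_k$, for $\xi\in S(\R^k)$, span $V_k$. Then $S(M)=\cA(M)$ for all $M$.
\end{prop}

\begin{proof}
Let $F_k\subset\cA(M)$ consist of the $\eta$ with $\eta_j=0$ for $j>k$. We prove $F_k\subset S(M)$ by induction. This suffices, since $F_k=\cA(M)$ for $k>\dim M$. The case $k=1$ is assumed, so let $k\geq2$ and $m=\dim V_k>0$.

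Use coordinates $(s,y)\in\R\times\R^{k-1}$ and write $dy=dy_1\cdots dy_{k-1}$. By the hypothesis, after pulling back along translations, there are $\xi^1,\dots,\xi^m\in S(\R^k)$ with
\[
d\xi^i_k=r^i(s,y)\,ds\,dy
\]
such that the vectors $r^i(0,0)$ are a basis of $V_k$. By the Poincar\'e lemma, the following equalities hold in $\cA(\R^k)$:
\[
\xi^i_j=0\ \text{ for } j>k,\qquad \xi^i_k=B^i(s,y)\,dy,\quad\text{where } B^i(s,y)=\int_0^sr^i(s',y)\,ds'.
\]
The map
\[
\R^m\times\R^{k-1}\to V_k\times\R^{k-1},\qquad(s_1,\dots,s_m,y)\mapsto\Big(\sum_iB^i(s_i,y),\,y\Big)
\]
takes $0$ to $0$ and has invertible derivative there. So there are $\epsilon>0$ and smooth functions $s_i(v,y)$, defined for $|v|<\epsilon$ and $|y|<\epsilon$, with $\sum_iB^i(s_i(v,y),y)=v$.

Let $f:M\to V_k$ and $g:M\to\R^{k-1}$ be smooth with $|f|,|g|<\epsilon$. The element
\[
\sum_{i=1}^m\big(s_i(f,g),\,g\big)^*\xi^i
\]
lies in $S(M)\cap F_k$, and its $k$-th component is $f\,dg_1\cdots dg_{k-1}$. By Lemma \ref{lem:small}, for any $\eta\in F_k$ some finite sum $\eta'$ of such elements has $\eta'_k=\eta_k$. Then $\eta-\eta'\in F_{k-1}\subset S(M)$, and so $\eta=\eta'+(\eta-\eta')\in S(M)$.
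\end{proof}

\begin{thm}\label{thm:CSsurj}
Let $(X,\omega)$ be additive, and suppose that the periods of $\omega_1$ span $V_1$. The following are equivalent.
\begin{enumerate}
\item For each $k\geq2$, the space $V_k$ is spanned by the values of the forms $\omega_k(x)$, where $x\in X(\R^k)$ ranges over the cycles joined to $e$ by a path.
\item For every manifold $M$, every $x\in X(M)$ and every $\eta\in\cA(M)$, there is a path $x_t$ starting at $x$ with $CS(x_t)=\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2), and apply it on $\R^k$ to $x=e$ and $\eta=v\,s\,dy$ with $v\in V_k$. The endpoint has $\omega_k(x_1)=v\,ds\,dy$, which proves (1).

Assume (1). Choose a path from $e$ to $e\oplus e$ over the point, and let $\kappa\in\cA(pt)=V_1$ be its Chern-Simons form. Put
\[
S(M)=\{\,CS(y_t)+\kappa\mid y_t\text{ is a path over $M$ starting at }e\,\}.
\]
If $y_t$ and $z_t$ start at $e$, then the chosen path followed by $y_t\oplus z_t$ starts at $e$ and has Chern-Simons form $\kappa+CS(y_t)+CS(z_t)$. Hence $S$ is a natural semigroup. Whenever $x\in X(M)$ is joined to $e$ by a path, Proposition \ref{prop:CS} gives $\xi\in S(M)$ with $d\xi_k=\omega_k(x)$ for all $k\geq1$.

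Choose cycles on $S^1=\R/\Z$, representing elements of $\pi_1(|X|,e)$, whose periods $v_1,\dots,v_m$ are a basis of $V_1$. Their pullbacks to $\R$ are joined to $e$, and the resulting $\xi^i\in S(\R)$ satisfy $\xi^i(s+1)=\xi^i(s)+v_i$. By Lemma \ref{lem:functions} and Proposition \ref{prop:semigroup} we get $S=\cA$. So every element of $\cA(M)$ is $CS(y_t)$ for a path $y_t$ starting at $e$.

Given $x$ and $\eta$, take a path from $x$ to $x\oplus e$, with Chern-Simons form $\lambda$ say. Follow it by $x\oplus y_t$, where $y_t$ starts at $e$ and $CS(y_t)=\eta-\lambda$.
\end{proof}

\begin{cor}\label{cor:periods}
If $(X,\omega)$ is additive and the periods of $\omega_k$ span $V_k$ for all $k\geq1$, then statement (2) of Theorem \ref{thm:CSsurj} holds.
\end{cor}

\begin{proof}
Let $x\in X(S^k)$ represent an element of $\pi_k(|X|,e)$. Its restriction to each coordinate ball is joined to $e$. So its period lies in the span of the values in statement (1).
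\end{proof}

\begin{rmk}
For Example \ref{ex:U} this gives Corollaries 2.7 and 5.8 of \cite{TWZ} on all manifolds without boundary. The corresponding result of \cite{SS} follows from Proposition \ref{prop:semigroup}, applied to the Chern-Simons forms of unitary connections on trivial bundles.

It is not enough for $\omega$ to be additive up to exact forms. Take $X$ to be the Lie group $S^3$, with its multiplication and its volume form. All pullbacks of this form are pointwise decomposable, so the exact form $dx_1(dx_2dx_3+dx_4dx_5)$ on $\R^5$ is not one of them.
\end{rmk}

\section{Differential extensions}\label{sec:ext}

Let $E$ be a spectrum for which $V_k=\pi_kE\otimes\R$ is finite dimensional for all $k\geq0$. Let $ch:\Om^\infty E\to|Z|$ be the infinite loop map inducing $u\mapsto u\otimes1$ on homotopy groups. The differential cohomology of Hopkins and Singer is $\hat E^0(M)=\pi_0\hat{\mathbf E}(M)$, where $\hat{\mathbf E}(M)$ is the homotopy pullback
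\begin{equation}\label{eq:HS}
\hat{\mathbf E}(M)=Map(M,\Om^\infty E)\times_{Map(M,|Z|)}Z(M),
\end{equation}
see \cite[\S 4]{HS} and \cite[\S 2]{BG}. One obtains $\hat E^n$ by replacing $E$ with $\Sigma^nE$, so it is enough to discuss degree zero. There is a curvature map $R:\hat E^0(M)\to Z(M)$, and an exact sequence
\begin{equation}\label{eq:exact}
E^{-1}(M)\xrightarrow{\ ch\ }\cA(M)\xrightarrow{\ a\ }\hat E^0(M)\xrightarrow{\ I\ }E^0(M)\to0
\end{equation}
with $R\circ a=d$.

\begin{defn}\label{defn:model}
An \emph{additive model} of $E$ is an additive pair $(X,\omega)$ together with a weak equivalence of H-spaces $\phi:(|X|,\oplus,e)\to\Om^\infty E$, such that the period of each $u\in\pi_k|X|$, $k\geq0$, is $\phi(u)\otimes1$.
\end{defn}

By \eqref{eq:BBP}, the existence of $\phi$ already provides the paths from $x$ to $x\oplus e$ required in Definition \ref{defn:additive}.

\begin{lem}\label{lem:primitive}
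For an additive model, the maps $|\omega|$ and $ch\circ\phi$ from $|X|$ to $|Z|$ are homotopic.
\end{lem}

\begin{proof}
Both are H-maps to a product of Eilenberg-MacLane spaces, so they are given by primitive real cohomology classes. The algebra $H_*(\Om^\infty E;\R)$ is generated by $H_0$ and the spherical classes \cite[Appendix]{MM}. Hence a primitive class is determined by its values on homotopy groups.
\end{proof}

Fix a based homotopy between these maps. Together with \eqref{eq:BBP}, it identifies $\hat{\mathbf E}(M)$ with $\cH X(M)\times_{\cH Z(M)}Z(M)$. A cycle $x$ and its form $\omega(x)$ determine a point of this pullback, whose class we denote by $\hat x\in\hat E^0(M)$.

\begin{lem}\label{lem:pairs}
The set $\hat E^0(M)$ is the set of pairs $(x,\eta)$, with $x\in X(M)$ and $\eta\in\cA(M)$, where $(x_0,\eta_0)$ and $(x_1,\eta_1)$ are identified if and only if some path from $x_0$ to $x_1$ has $CS(x_t)=\eta_0-\eta_1$. The pair $(x,\eta)$ corresponds to $\hat x+a(\eta)$.
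\end{lem}

\begin{proof}
The components of a homotopy pullback are the isomorphism classes in the homotopy pullback of fundamental groupoids. By \eqref{eq:dR}, the fundamental groupoid of $\cH Z(M)$ has objects $\alpha\in Z(M)$ and morphisms $\eta:\alpha\to\alpha+d\eta$, for $\eta\in\cA(M)$. An object of the pullback is therefore a cycle $x$ together with a morphism $\eta$ out of $\omega(x)$.

The fundamental groupoid of $\cH X(M)$ is generated by paths in the space $X(M)$, which $\omega$ sends to identities, and by the edges $x_t\in X(\Delta^1\times M)$, which it sends to $CS(x_t)$. By Proposition \ref{prop:CS}, any word in these generators and their inverses can be replaced by a single path with the same endpoints and the same image.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be an additive model of $E$. For every manifold $M$, the map $x\mapsto\hat x$ induces a natural bijection
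\[
X(M)/\!\sim\ \xrightarrow{\ \cong\ }\ \hat E^0(M).
\]
Under this bijection $R$ is $\omega$, the map $I$ takes a cycle to its homotopy class, and $a(\eta)$ is the endpoint of any path from $e$ with Chern-Simons form $\eta$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pairs}, $\hat x_0=\hat x_1$ if and only if $x_0\sim x_1$. The periods of an additive model span each $V_k$. So for any pair $(x,\eta)$, Corollary \ref{cor:periods} gives a path from $x$ to some $x_1$ with $CS(x_t)=\eta$. Then $\hat x+a(\eta)=\hat x_1$. This proves surjectivity and the description of $a$. The descriptions of $R$ and $I$ hold by construction.
\end{proof}

A differential extension can admit exotic additions \cite{BS}, so comparing $\oplus$ with the sum in $\hat E^0$ needs a hypothesis. We treat two cases.

\begin{prop}\label{prop:even}
If $V_k=0$ for all odd $k$, then the bijection of Theorem \ref{thm:main} does not depend on the homotopy chosen in Lemma \ref{lem:primitive}, and it takes $\oplus$ to the sum in $\hat E^0(M)$.
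\end{prop}

\begin{proof}
The real cohomology of $Y=\Om^\infty E$ is concentrated in even degrees. Therefore
\[
\pi_1Map(Y^r,|Z|)=\prod_kH^{k-1}(Y^r;V_k)=0\qquad\text{for }r=1,2.
\]
The case $r=1$ gives the first claim. Identify $|X|$ with $Y$. Both the sum and $\oplus$ induce operations on the pullback \eqref{eq:HS}. Each operation is determined by the addition of forms, a map $\mu:Y^2\to Y$, and a homotopy from $ch\circ\mu$ to $ch\circ pr_1+ch\circ pr_2$. The two maps $\mu$ are homotopic because $\phi$ is an H-map. The two homotopies then agree up to homotopy, by the case $r=2$.
\end{proof}

In the second case, $X$ is a sheaf of grouplike $E_\infty$-spaces, with sum $\oplus$ and zero $e$. An additive $\omega$ is automatically an $E_\infty$-map, since $Z(M)$ is discrete. Let
\[
X^c_j(M)\subset X(\Delta^j\times M)
\]
be the union of the components on which the form $\omega$ is pulled back from $M$. These spaces form a simplicial object.

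\begin{thm}\label{thm:spectrum}
Let $X$ be a sheaf of grouplike $E_\infty$-spaces, and let $E$ be the connective spectrum determined by $|X|$. Let $\omega$ be an additive Chern form whose periods give isomorphisms $\pi_kE\otimes\R\cong V_k$. Then for every manifold $M$ there is a natural equivalence of infinite loop spaces
\[
\big|X^c_\bullet(M)\big|\simeq\hat{\mathbf E}(M).
\]
In particular $X(M)/\!\sim\ \cong\hat E^0(M)$ as groups.
\end{thm}

\begin{proof}
We may take $\phi=id$ and $ch=|\omega|$, so that all the maps below are infinite loop maps. For a manifold $N$, let $Z'(N)\subset Z(N)$ be the image of $\omega$. By Corollary \ref{cor:periods} this subgroup contains the exact forms. Hence the simplicial group $Z(\Delta^\bullet\times M)/Z'(\Delta^\bullet\times M)$ is constant. It follows that $\cH Z'(M)$ is a union of components of $\cH Z(M)$, and that
\[
\hat{\mathbf E}(M)\simeq\cH X(M)\times_{\cH Z'(M)}Z'(M).
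\]
On the other hand, by definition,
\[
X^c_j(M)=X(\Delta^j\times M)\times_{Z'(\Delta^j\times M)}Z'(M).
\]
The map $X(\Delta^j\times M)\to Z'(\Delta^j\times M)$ is surjective on components, so the corresponding square of connective spectra is a pullback in spectra. Pullback squares of spectra are pushout squares, and are therefore preserved by geometric realization. Realizing gives the equivalence. On vertices it is $x\mapsto\hat x$, so the last statement follows from Theorem \ref{thm:main}.
\end{proof}

\section{The odd part of differential algebraic K-theory}\label{sec:alg}

Let $F$ be a number field with ring of integers $\cO$. Put $A=F\otimes_\Q\R$ and $\Gamma=GL(\cO)$. We construct an additive model of $E=\Sigma^{-1}K\cO$, for which $\Om^\infty E=\Om B\Gamma^+$ and $\pi_kE=K_{k+1}(\cO)$.

A \emph{pattern} is a finite subset $P\subset\N\times\N$ which is a strict partial order. It determines a subgroup
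\[
N_P(A)=\Big\{1+\sum_{(i,j)\in P}a_{ij}e_{ij}\ \Big|\ a_{ij}\in A\Big\}\subset GL(A),
\]
which is diffeomorphic to a Euclidean space. A \emph{sheet} is a coset $\gamma N_P(A)$ with $\gamma\in\Gamma$.

\begin{defn}
Let $\cV(M)$ be the set of maps $g:M\to GL(A)$ such that each point of $M$ has a neighborhood on which $g$ is a smooth map into a single sheet.
\end{defn}

This is a sheaf of sets. It is closed under the block sum of Example \ref{ex:U}, and we take $e=1$.

\begin{lem}\label{lem:sheets}
A nonempty intersection of finitely many sheets is a sheet.
\end{lem}

\begin{proof}
It suffices to consider $\gamma N_P(A)\cap\gamma'N_Q(A)$, with both sheets in $GL_n(A)$. The order $Q$ is the intersection of the total orders on $\{1,\dots,n\}$ containing it. Intersecting with one such sheet at a time, we may assume that $Q$ is total, and after reordering that it is the usual order. Since $N_P\cap N_Q=N_{P\cap Q}$, we only need to find an element of $\Gamma$ in the intersection.

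Split $P$ into its parts $P_-$ below and $P_+$ above the diagonal. We claim that $N_P(A)=N_{P_-}(A)N_{P_+}(A)$. Write $N_P(A)=1+\mathfrak n$. Each power of the nilpotent algebra $\mathfrak n$ is spanned over $A$ by matrix units. Suppose $u=u_-(1+y)u_+$ with $u_\pm\in N_{P_\pm}(A)$ and $y\in\mathfrak n^j$, and split $y=y_-+y_+$ along the diagonal. Replacing $u_-$ by $u_-(1+y_-)$ and $u_+$ by $(1+y_+)u_+$ gives an expression of the same kind with $j+1$ in place of $j$. The claim follows by induction.

Now suppose $\gamma u=\gamma'u'$ with $u=u_-u_+\in N_P(A)$ and $u'\in N_Q(A)$. Then
\[
\gamma^{-1}\gamma'=u_-\cdot(u_+u'^{-1})
\]
factors a matrix over $\cO$ into a lower and an upper unipotent matrix. Such a factorization is computed by Gaussian elimination with all pivots equal to $1$, so $u_-$ has entries in $\cO$. The element $\gamma u_-\in\Gamma$ lies in both sheets.
\end{proof}

Let $T=\bigcup_PBN_P(\cO)\subset B\Gamma$. We use Suslin's theorem \cite{Su}: \emph{$T$ is acyclic, the homotopy cofiber of $T\to B\Gamma$ is $B\Gamma^+$, and $T\to B\Gamma\to B\Gamma^+$ is a homotopy fibration.} See also \cite[IV.1]{We}.

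\begin{prop}\label{prop:volodin}
The homotopy orbit space $|\cV|_{h\Gamma}$, for left multiplication, is equivalent to $T$ over $B\Gamma$. The resulting map $\phi:|\cV|\to\Om B\Gamma^+$, from the fiber of $T\to B\Gamma$ to the loop space of its cofiber, is an equivalence of H-spaces.
\end{prop}

\begin{proof}
Consider three simplicial sets. A $j$-simplex of $W_0$ is a smooth map from $\Delta^j$ into a sheet. A $j$-simplex of $W_1$ is a $(j+1)$-tuple of elements of $\Gamma$ lying in a common sheet. A simplex of $W$ is a pair consisting of one of each, both lying in the same sheet.

Each of the three is a union of contractible subcomplexes indexed by the sheets. By Lemma \ref{lem:sheets}, a finite intersection of these subcomplexes is either empty in all three, or contractible in all three. So the projections $W_0\leftarrow W\to W_1$ are weak equivalences. They commute with $\Gamma$ and with block sum. We have $W_0\simeq|\cV|$, because $\cV$ is the sheafification of the presheaf of smooth maps into a single sheet. Also $W_1$ is the preimage of $T$ in $E\Gamma$. This proves the first claim, and $\phi$ is an equivalence by Suslin's theorem.

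Block sum is a map of pairs $(B\Gamma\times B\Gamma,T\times T)\to(B\Gamma,T)$. Since $T\times T$ is acyclic, the cofiber of the first pair is $B\Gamma^+\times B\Gamma^+$, and the induced map is the usual H-space structure on $B\Gamma^+$. By naturality, $\phi$ takes $\oplus$ to the pointwise product of loops, which is homotopic to the loop sum.
\end{proof}

We next define the Chern form. Formula \eqref{eq:Ch} gives a closed complex valued form for any smooth $g:M\to GL_n(\C)$, and this form is real when $g$ is unitary. The path
\[
g_t=g\,(g^*g)^{(t-1)/2}
\]
runs from the unitary part of $g$ to $g$. Put $\rho(g)=\im\int_{[0,1]}Ch(g_t)$, where $\im$ is the imaginary part. Explicitly,
\begin{equation}\label{eq:rho}
\rho_{2k}(g)=\im\Big(\frac{(2k+1)c_k}{2}\int_0^1\Tr\big(\log(g^*g)\,(g_t^{-1}dg_t)^{2k}\big)\,dt\Big).
\end{equation}
Stokes' theorem gives $d\rho(g)=\im Ch(g)$.

Each embedding $\sigma:F\to\C$ extends to $A$. Let $V_k=0$ for $k$ odd, and let
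\[
V_{2k}=\big\{\,(v_\sigma)\in\R^{\mathrm{Hom}(F,\C)}\ \big|\ v_{\bar\sigma}=(-1)^kv_\sigma\,\big\},
\]
with the further condition $\sum_\sigma v_\sigma=0$ when $k=0$.

\begin{lem}\label{lem:closed}
The formula $\omega(g)=\big(\rho(\sigma g)\big)_\sigma$ defines a Chern form on $\cV$ with values in $V$, and $\omega(g\oplus h)=\omega(g)+\omega(h)$.
\end{lem}

\begin{proof}
Locally $g=\gamma u$, so $g^{-1}dg=u^{-1}du$ is strictly triangular for some ordering of the basis. Thus $Ch(\sigma g)=0$ and $\rho(\sigma g)$ is closed. By \eqref{eq:rho}, the form is independent of the matrix size and is additive. Since $\bar c_k=(-1)^{k+1}c_k$, we have $\rho_{2k}(\bar g)=(-1)^k\rho_{2k}(g)$. Finally $\rho_0(\sigma g)=-\frac1{2\pi}\log|\sigma\det\gamma|$, and these numbers sum to zero because $\det\gamma$ is a unit of $\cO$.
\end{proof}

To compute the periods we recall Borel's theorem. Let $H$ be the stable space of positive definite hermitian matrices. It is contractible, and $GL(\C)$ acts on it by $h\mapsto ghg^*$. The closed, real, invariant form
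\begin{equation}\label{eq:beta}
\beta_{2k+1}=\frac{c_k}{2i}\Tr(h^{-1}dh)^{2k+1}
\end{equation}
defines a real cohomology class $b_{2k+1}$ of the discrete group $GL(\C)$. Evaluating the classes $\sigma^*b_{2k+1}$ on homotopy groups of $B\Gamma^+$ defines the \emph{regulator}. By \cite{Bo} (see also \cite[Chapter 9]{Bu}), and by Dirichlet's unit theorem for $k=0$, \emph{the regulator is an isomorphism $K_{2k+1}(\cO)\otimes\R\to V_{2k}$, and $K_{2k+2}(\cO)\otimes\R=0$, for all $k\geq0$.}

\begin{lem}\label{lem:alpha}
Let $q:GL_n(\C)\to H$ be the map $q(g)=gg^*$. There are real left-invariant $2k$-forms $\alpha$ on the groups $GL_n(\C)$, compatible as $n$ varies, such that $q^*\beta_{2k+1}-\im Ch_{2k+1}=d\alpha$.
\end{lem}

\begin{proof}
Let $\theta=g^{-1}dg$. The connections $d-\theta^*$, $d$ and $d+\theta$ are flat. If two flat connections differ by $B$, the curvature along the segment joining them is $(s^2-s)B^2$. So the Chern-Simons form of the segment is $c_k\Tr B^{2k+1}$ in degree $2k+1$, by the computation in \cite[Lemma 2.2]{TWZ}. Stokes' theorem on the triangle spanned by the three connections shows that
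\[
c_k\Tr(\theta+\theta^*)^{2k+1}-c_k\Tr\,\theta^{2k+1}-c_k\Tr(\theta^*)^{2k+1}
\]
is, up to sign, the differential of the integral of the Chern character form over the triangle. That integral is the trace of a universal polynomial in $\theta$ and $\theta^*$, so it is left-invariant and compatible as $n$ varies.

For $h=gg^*$ we have $h^{-1}dh=(g^*)^{-1}(\theta+\theta^*)g^*$, so the first term is $2i\,q^*\beta_{2k+1}$. Transposing a product of $2k+1$ matrix valued $1$-forms introduces the sign $(-1)^k$, so $c_k\Tr(\theta^*)^{2k+1}=-\overline{Ch_{2k+1}}$. Now divide by $2i$ and take real parts.
\end{proof}

\begin{prop}\label{prop:periods}
The period map $K_{2k+1}(\cO)=\pi_{2k}|\cV|\to V_{2k}$ is the regulator, up to a sign depending only on $k$.
\end{prop}

\begin{proof}
For $k=0$ this is the formula for $\rho_0$ above. Let $k\geq1$, fix $\sigma$, and use it to regard matrices over $A$ as complex matrices. Write $\beta=\beta_{2k+1}$. The map $q:\cV\to H$ is $\Gamma$-equivariant, and on homotopy orbits it is $T\to B\Gamma$. The forms $\beta$ on $H$ and $\alpha$ on $\cV$ are $\Gamma$-invariant, and $q^*\beta=d\alpha$ on $\cV$ because $Ch$ vanishes there. Integration over smooth simplices therefore turns $(\beta,\alpha)$ into a cocycle on the homotopy cofiber $B\Gamma^+$. Its class is $\sigma^*b_{2k+1}$, since that is its restriction to $B\Gamma$.

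Let $g\in\cV(S^{2k})$ represent an element of $\pi_{2k}|\cV|$. It takes values in some $GL_n(\C)$. By the definition of $\phi$, the corresponding element of $\pi_{2k+1}B\Gamma^+$ is represented by the cone on $g$ together with a disk $D$ in $H$ bounding $q\circ g$. Write $\beta=d\tau$ on the contractible manifold of positive definite $n\times n$ matrices. Up to sign, the regulator is
\[
\int_D\beta-\int_{S^{2k}}g^*\alpha=\int_{S^{2k}}g^*(q^*\tau-\alpha).
\]
By Lemma \ref{lem:alpha}, the form $q^*\tau-\alpha-\rho_{2k}$ is closed on all of $GL_n(\C)$. Its integral over $g$ is zero, because $\pi_{2k}GL_n(\C)$ is finite. So the displayed number is $\int_{S^{2k}}\rho_{2k}(g)$.
\end{proof}

We identify $K_{k+1}(\cO)\otimes\R$ with $V_k$ by the period map.

\begin{thm}\label{thm:alg}
For every manifold $M$, block sum makes $\cV(M)/\!\sim$ an abelian group, and there is a natural isomorphism of groups
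\[
\cV(M)/\!\sim\ \cong\ \widehat{K\cO}{}^{-1}(M)
\]
onto the differential algebraic K-theory of \cite{BG}. The curvature of the class of $g$ is $(\rho(\sigma g))_\sigma$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:volodin}, Lemma \ref{lem:closed} and Proposition \ref{prop:periods}, the pair $(\cV,\omega)$ is an additive model of $E=\Sigma^{-1}K\cO$. The group $\hat E^0(M)$ is by definition $\widehat{K\cO}{}^{-1}(M)$, and $V_k=0$ for $k$ odd. Apply Theorem \ref{thm:main} and Proposition \ref{prop:even}.
\end{proof}

\section{Calculation for a point and a circle}

We spell out what Chern-Simons equivalence in $\cV$ means in the two simplest cases. Let $r_2$ be the number of complex places of $F$, and let $\Lambda\subset V_2\cong\R^{r_2}$ be the image of $K_3(\cO)$ under the regulator.

\begin{prop}
The determinant is an isomorphism $\cV(pt)/\!\sim\ \to\cO^\times$. For the circle there is an exact sequence
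\[
0\to V_2/\Lambda\to\cV(S^1)/\!\sim\ \to\cO^\times\oplus K_2(\cO)\to0.
\]
If $g_t$ is a path from $1$ to $g\in\cV(S^1)$, then the class of $g$ is $\int_{[0,1]\times S^1}\omega_2(g_t)\in V_2/\Lambda$.
\end{prop}

\begin{proof}
We have $\cA(pt)=V_1=0$, and the determinant identifies $K_1(\cO)$ with $\cO^\times$ by the Bass-Milnor-Serre theorem \cite{We}. For the circle, integration identifies $\cA(S^1)$ with $V_2$, and $K\cO^{-j}(S^1)=K_j(\cO)\oplus K_{j+1}(\cO)$. The first map in \eqref{eq:exact} then has image $\Lambda$. The last statement is the description of $a$ in Theorem \ref{thm:main}.
\end{proof}

So a null-homotopic loop in $\cV$ has a complete invariant, given by one integral of the form \eqref{eq:rho}. It takes every value in the torus $V_2/\Lambda$, whose volume is, up to normalization, the Borel regulator of $K_3(\cO)$.

\appendix
\section{The even part}

Let $\cL(M)$ be the groupoid of locally constant sheaves $P$ of finitely generated projective $\cO$-modules on $M$, with hermitian metrics $h_\sigma$ on the flat bundles $P\otimes_\sigma\C$ such that $h_{\bar\sigma}=\bar h_\sigma$. It is symmetric monoidal under orthogonal sum. Let $\cK$ be the sheafification of the group completion of $\cL$. This is a sheaf of grouplike $E_\infty$-spaces, analogous to the universal differential K-theory of \cite{BNV}. We call its cycles \emph{virtual flat bundles}. Locally they are formal differences of objects of $\cL$.

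Put $V'_0=\R$ and $V'_{k+1}=V_k$, with $V$ as in Section \ref{sec:alg}. For $(P,h)\in\cL(M)$, let $\omega_0$ be the rank and let
\[
\omega_{2k+1}(P,h)=\big(h_\sigma^*\beta_{2k+1}\big)_\sigma,
\]
where $h_\sigma$ is written in a local flat frame. For $k=0$ we subtract the mean over $\sigma$, so that the values lie in $V'_1$. Up to constants these are the characteristic forms of \cite{BL}. They are additive and take values in a sheaf of abelian groups, so they extend uniquely to an additive Chern form on $\cK$.

\begin{thm}
For every manifold $M$, virtual flat bundles modulo Chern-Simons equivalence form a group naturally isomorphic to $\widehat{K\cO}{}^0(M)$. Moreover $|\cK^c_\bullet(M)|$ is the infinite loop space \eqref{eq:HS} for $E=K\cO$.
\end{thm}

\begin{proof}
Locally constant sheaves on $\Delta^j$ are constant, and spaces of metrics are convex. So forgetting metrics is an equivalence of $E_\infty$-spaces from $|\cL|$ to the groupoid of finitely generated projective $\cO$-modules. Geometric realization commutes with group completion, and $|-|$ is unchanged by sheafification. Hence $|\cK|\simeq\Om^\infty K\cO$ as infinite loop spaces.

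On $BGL_n(\cO)$ the map $|\omega_{2k+1}|$ represents the classes $\sigma^*b_{2k+1}$, by their definition. Subtracting the mean does not change this for $k=0$, since $\sum_\sigma\sigma^*b_1=0$. The periods are therefore the rank and the regulators. They give isomorphisms $K_k(\cO)\otimes\R\cong V'_k$, by finiteness of the class group and Borel's theorem. Apply Theorem \ref{thm:spectrum}.
\end{proof}

\end{document}
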